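\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{define}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ro}{\mathcal R_0}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Singularly Perturbed SIS Epidemic Models and a Counterexample to the Global Stability Conjecture of Allen, Bolker, Lou and Nevai}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The SIS reaction--diffusion system of Allen, Bolker, Lou and Nevai is a basic model of a disease in a heterogeneous habitat. When the reproduction number exceeds one, it has exactly one endemic equilibrium, which has been conjectured to attract all positive solutions. We show that the conjecture is false on every smooth bounded domain, in every dimension. If infected individuals diffuse much faster than susceptible ones, then for suitable transmission and recovery rates the system has an attracting slow manifold on which any prescribed dynamics appears, up to a small error, as the modulation of an oscillation. In particular, the endemic equilibrium can be unstable, there can be arbitrarily many stable periodic solutions, and there can be chaos. Explicit examples of instability are given on an interval and on four patches.
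\end{abstract}

\section{Introduction}

Reaction--diffusion equations are a standard tool for studying how movement and spatial heterogeneity affect the persistence of a disease. Much of this theory has grown out of the model of Allen, Bolker, Lou and Nevai \cite{ABLN}:
\begin{equation}\label{sis}
\begin{aligned}
S_t&=d_S\Delta S-\beta(x)\frac{SI}{S+I}+\gamma(x)I,\\
I_t&=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I,
\end{aligned}
\end{equation}
posed on a bounded domain $\Omega$ with Neumann boundary conditions. Here $S$ and $I$ are the densities of susceptible and infected individuals, and the positive functions $\beta$ and $\gamma$ are the rates of transmission and recovery. The total population is conserved. It is proved in \cite{ABLN} that the disease dies out if a reproduction number $\Ro$ is less than one, and that for $\Ro>1$ there is exactly one positive steady state with a given total population, the \emph{endemic equilibrium}.

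The conjecture that this equilibrium attracts all positive solutions goes back to the same paper. Peng and Liu \cite{PL} proved it when $d_S=d_I$ and when $\gamma/\beta$ is constant; see \cite{LS} for more recent work on the large-time behavior. The shape of the equilibrium for extreme diffusion rates is well understood \cite{ABLN,Peng}. Periodic solutions are known when the coefficients are periodic in time \cite{PZ}, and multiple equilibria are known when the incidence is changed to $\beta SI$ \cite{CS}. For \eqref{sis} itself, to our knowledge, even the local stability of the equilibrium has remained undecided in general. In this paper we disprove the conjecture, in both its local and its global form, and show that the dynamics of \eqref{sis} can be essentially arbitrary.

The difficulty in analyzing \eqref{sis} is that it is not a monotone system. Susceptibles always promote the growth of the infected class. Wherever $\beta S^2/(S+I)^2>\gamma$, the infected deplete the susceptibles, and the feedback loop is negative. Wang and Sontag \cite{WS} treated negative loops in enzymatic networks by separating time scales. When the enzyme is scarce its complexes are fast, the negative loops disappear with the fast variables, and the reduced system is monotone. An invariant manifold with asymptotic phase \cite{Fenichel} then carries the behavior of the reduced system back to the full one. Hell and Rendall \cite{HR} later lifted oscillations of the MAPK cascade in a similar way.

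We apply this idea with the infected class in the role of the enzyme. When $d_S/d_I$ is small, infected individuals are scarce and their spatial distribution is fast. This time the negative loop survives the reduction. The slow system is a heat equation with one scalar feedback, and the coefficients $\beta$ and $\gamma$ let us choose independently where the feedback is measured and where it acts.

That such a loop can destabilize a heat equation is known from the thermostat model of Guidotti and Merino \cite{GM}. The method of placing many eigenvalues on the imaginary axis and prescribing the flow on a center manifold is due to Fiedler and Pol\'a\v cik \cite{FP}; see also \cite{Polacik,Vakulenko}. In \eqref{sis}, however, the nonlinearity is fixed, the equilibrium is unique, and every function at our disposal must be positive. Most of our work goes into meeting these constraints.

The results are stated in Section \ref{state}. Section \ref{pre} collects facts about the heat semigroup and invariant manifolds, and Section \ref{details} contains the proof of the main theorem. In Section \ref{appl} we deduce the existence of periodic and chaotic solutions and give two explicit examples. Section \ref{concl} discusses what remains open.

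\section{Statement of the Main Theorem}\label{state}

Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded domain with $C^\infty$ boundary. For $N>0$, system \eqref{sis} defines a semiflow on
\[
X_N=\Big\{(S,I)\in C(\bar\Omega)^2\ \Big|\ S>0,\ I>0,\ \int_\Omega(S+I)=N\Big\}.
\]
The reproduction number is
\[
\Ro=\sup_{0\ne u\in H^1(\Omega)}\frac{\int\beta u^2}{\int (d_I|\nabla u|^2+\gamma u^2)}.
\]
Thus $\Ro>1$ exactly when the largest Neumann eigenvalue of $d_I\Delta+\beta-\gamma$ is positive. We write $\B$ for the closed unit ball of $\C^m$. Smoothness on $\C^m$ is always meant in the real sense.

\begin{define}
System \eqref{sis} \emph{realizes} a vector field $\mathcal X$ on $\B$ if there are a $C^1$ embedding $\Phi:\B\to X_N$ and a constant $\tau>0$ with the following properties.
\begin{description}
\item[R1] If $\eta(t)$ solves $\dot\eta=\mathcal X(\eta)$ in $\B$, then $\Phi(\eta(\tau t))$ solves \eqref{sis}.
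\item[R2] If a compact invariant set in the interior of $\B$ is asymptotically stable for $\mathcal X$, then its image is asymptotically stable in $X_N$. Moreover, every solution starting near this image approaches a solution in $\Phi(\B)$ exponentially fast.
\end{description}
\end{define}

\begin{thm}\label{main}
For every $m\ge1$ there are $\omega_1,\dots,\omega_m>0$ with the following property. Let $\Omega$, $N$, a number $\delta>0$, and real polynomials $G_1,\dots,G_m$ in $m$ variables be given. Then there are $\mu\in(0,\delta)$ and $\varepsilon^*>0$ such that, whenever $0<d_S/d_I<\varepsilon^*$, one can find positive $\beta,\gamma\in C^\infty(\bar\Omega)$ with $\Ro>1$ for which \eqref{sis} realizes a vector field
\begin{equation}\label{target}
\dot\eta_j=i\omega_j\eta_j+\mu\Big(\eta_j\,G_j(|\eta_1|^2,\dots,|\eta_m|^2)+e_j(\eta)\Big),\qquad j=1,\dots,m,
\end{equation}
with $\|e\|_{C^1(\B)}<\delta$.
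\end{thm}

In the time $\mu t$, the amplitudes $r_j=|\eta_j|$ follow the field $r_jG_j(r_1^2,\dots,r_m^2)$ up to a small error. Such fields are $C^1$-dense among all vector fields on compact subsets of the open positive orthant. The following consequence settles the conjecture.

\begin{thm}\label{cons}
Let $\Omega$, $N$ and $k\ge1$ be given. If $d_S/d_I$ is sufficiently small, then each of the following occurs in $X_N$ for some positive $\beta,\gamma\in C^\infty(\bar\Omega)$ with $\Ro>1$.
\begin{enumerate}
\item The endemic equilibrium is linearly unstable, and there are at least $k$ orbitally asymptotically stable nonconstant periodic solutions, with distinct orbits.
\item The endemic equilibrium is locally asymptotically stable, and there are again at least $k$ such periodic solutions.
\item There is a compact invariant set with a cross-section whose return map has the full shift on two symbols as a topological factor.
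\end{enumerate}
\end{thm}

\section{Semigroups and Invariant Manifolds}\label{pre}

For smooth $V$ and $d>0$, the operator $d\Delta+V$ with Neumann conditions generates a compact analytic $C_0$-semigroup on $C(\bar\Omega)$ \cite{Stewart}. Its eigenvalues are real, and the largest one is simple and is the only one with a positive eigenfunction. We use three standard consequences, all in the supremum norm.

\begin{description}
\item[H1] There are $\alpha\in(0,\pi/2)$ and $C>0$ such that $\|\lambda(\lambda-d\Delta)^{-1}\|\le C$ on the sector $\Sigma=\{\lambda\neq0\mid|\arg\lambda|\le\pi/2+\alpha\}$. By scaling, $C$ does not depend on $d$.
\item[H2] Finite linear combinations of Neumann eigenfunctions of $\Delta$ are dense in $C(\bar\Omega)$.
\item[H3] If $(d\Delta+V)\phi=0$ for a positive $\phi$ satisfying the Neumann condition, then $e^{t(d\Delta+V)}$ decays exponentially on $\{Y\mid\int\phi Y=0\}$.
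\end{description}

We also need a center manifold theorem in which a component with a large decay rate may carry a proportionally large nonlinearity. Let $W=W_1\times\dots\times W_4$ be a product of Banach spaces. All products carry the maximum norm. Put $B_0=\operatorname{diag}(i\omega_1,\dots,i\omega_m)$ with real $\omega_j$, and consider mild solutions $U=(\xi,w)\in\C^m\times W$ of
\begin{equation}\label{abs}
\dot\xi=B_0\xi+f(\xi,w),\qquad \dot w_l=C_lw_l+g_l(\xi,w),\quad l=1,\dots,4.
\end{equation}
The proof of the next lemma is the classical one (compare \cite[Chapter 6]{Henry}). We include it because the uniformity of the constants is essential.

\begin{lemma}\label{manifold}
Suppose that $C_l$ generates a $C_0$-semigroup with $\|e^{tC_l}\|\le Me^{-c_lt}$, where $M\geq1$ and $c_l\ge c>0$. Suppose also that $\|f\|_{C^2}\le\theta$ and $\|g_l\|_{C^2}\le\theta c_l$ on $\C^m\times\{|w|<1\}$. There are $\theta_0,K,\nu>0$, depending only on $M$ and $c$, such that for $\theta\le\theta_0$:
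\begin{enumerate}
\item There is a map $H:\C^m\to W$ with $\|H\|_{C^1}\le K\theta$ whose graph is invariant.
\item Every solution $U$ with $|w(0)|<1/(2M)$ exists for all $t\ge0$, and there is a solution $\bar U$ on the graph with
\[
|U(t)-\bar U(t)|\le Ke^{-\nu t}\,|w(0)-H(\xi(0))|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi_0\in\C^m$, consider on $t\le0$ the equations
\[
\xi(t)=e^{tB_0}\xi_0+\int_0^te^{(t-s)B_0}f(U(s))\,ds,\qquad
w_l(t)=\int_{-\infty}^te^{(t-s)C_l}g_l(U(s))\,ds.
\]
We work with continuous functions that satisfy $|w(t)|\le1/2$ and have finite norm $\|U\|_a=\sup_{t\le0}e^{at}|U(t)|$, where $a\in[c/4,c/2]$. The second integral is bounded by $M\theta$. The two right-hand sides have Lipschitz constants at most $4\theta/c$ and $M\theta c_l/(c_l-a)\le2M\theta$. For small $\theta$ these are at most $1/2$, so there is a unique solution, and we put $H(\xi_0)=w(0)$. The graph of $H$ consists of the points that have a backward solution with $|w|\le 1/2$, and it is therefore invariant.

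An increment $\xi_1$ of $\xi_0$ changes the solution by some $U_1$ with $\|U_1\|_{c/4}\le2|\xi_1|$. Hence $H$ has Lipschitz constant at most $4M\theta$. Since $|U_1(t)|^2\le4|\xi_1|^2e^{c|t|/2}$, Taylor's formula shows that $U_1$ differs from the solution of the linearized integral equations by $O(|\xi_1|^2)$ in the norm $\|\cdot\|_{c/2}$, uniformly in $\xi_0$. So $H$ is $C^1$.

A solution as in part 2 satisfies $|w(t)|\le1/2+M\theta<1$, so it is global. Fix $T$ with $Me^{-cT}\le1/4$. Let $d_k=|w(kT)-H(\xi(kT))|$, and let $U^k$ be the solution on the graph that has the same $\xi$-component as $U$ at time $kT$. For small $\theta$, variation of constants gives $|U-U^k|\le2Md_k$ on $[kT,(k+1)T]$. At time $(k+1)T$, the $\xi$-components therefore differ by at most $2MT\theta d_k$, and the $w$-components by at most $(1/4+2M^2\theta)d_k$. It follows that $d_{k+1}\le d_k/2$ for small $\theta$.

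Two solutions on the graph separate at most by the factor $e^{\theta|t|}$, in either direction of time. We may assume $e^{\theta T}\le3/2$. Then for $t\in[jT,(j+1)T]$ and $k\ge j$,
\[
|U^{k+1}(t)-U^k(t)|\le(3/2)^{k+1-j}\,2MT\theta\,2^{-k}d_0.
\]
Summing over $k$, we see that $U^k$ converges to a solution $\bar U$ on the graph, and that $|U-\bar U|\le K2^{-j}d_0$ on $[jT,(j+1)T]$.
\end{proof}

\section{Details of the Proof}\label{details}

The proof has four steps. We first choose the coefficients so that \eqref{sis} becomes a singularly perturbed system, whose slow part depends on two positive functions $\sigma$ and $\psi$. Next we construct $\sigma$ so that the slow part has $m$ neutral oscillatory modes, first on a circle and then on $\Omega$. We then apply Lemma \ref{manifold}. Finally, we choose $\psi$ so as to prescribe the interaction of the modes.

\subsection{The singularly perturbed form}\label{form}

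Let $d>0$ and $D=d\Delta$. A \emph{profile} is a finite linear combination $\sigma$ of Neumann eigenfunctions that is positive on $\bar\Omega$. Given a profile, a smooth positive probability density $\psi$ on $\bar\Omega$, and $\Lambda>0$, put
\[
\phi=1+\max\sigma-\sigma,\qquad V=\frac{D\sigma}{\phi},\qquad b=\Lambda\,\frac{\psi\sigma}{\phi^3}\int\phi^2.
\]
Note that $(D+V)\phi=0$. We choose
\begin{equation}\label{coef}
d_S=d,\qquad d_I=\frac d\varepsilon,\qquad \beta=\frac b\varepsilon,\qquad\gamma=\frac{b-V}{\varepsilon}-\Lambda,\qquad N=\int\sigma.
\end{equation}
If $b>V$ on $\bar\Omega$, then $\beta$ and $\gamma$ are smooth and positive for small $\varepsilon$. Moreover $(d_I\Delta+\beta-\gamma)\phi=\Lambda\phi$, so $\Ro>1$.

It is enough to treat these values of $d_S$ and $N$. Indeed, multiplying $d_S,d_I,\beta,\gamma$ by a common constant rescales time, and \eqref{sis} is homogeneous of degree one in $(S,I)$.

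With $I=\varepsilon J$, system \eqref{sis} becomes
\[
S_t=DS-VJ-\varepsilon g,\qquad \varepsilon J_t=(D+V)J+\varepsilon g,\qquad
g=J\Big(\Lambda-\frac{bJ}{S+\varepsilon J}\Big).
\]
Let $E$ be a finite sum of eigenspaces of $D$, for nonzero eigenvalues, that contains $D\sigma$. Let $E'$ be the space of continuous functions orthogonal to $E$ and to the constants. Denote by $\Pi$, $\Pi'$ and $\Pi_\phi$ the $L^2$-orthogonal projections of $C(\bar\Omega)$ onto $E$, $E'$ and $\phi^\perp$. On $X_N$ we use the affine coordinates
\[
J=A\phi+Y,\qquad S=\sigma+y+s-\frac{\varepsilon}{|\Omega|}\int J,
\]
where $A\in\R$, $Y\in\phi^\perp$, $y\in E$ and $s\in E'$. Since $V\phi=D\sigma$, the equations are
\begin{equation}\label{full}
\begin{aligned}
\dot y&=Dy-(A-1)D\sigma-\Pi(VY+\varepsilon g),&\qquad \dot A&=\textstyle\int\phi g\,\big/\int\phi^2,\\
\dot s&=Ds-\Pi'(VY+\varepsilon g),& \dot Y&=\varepsilon^{-1}(D+V)Y+\Pi_\phi g.
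\end{aligned}
\end{equation}
The variable $Y$ is fast. Setting $Y=0$ and $\varepsilon=0$ in the other three equations gives the slow system
\begin{equation}\label{slow}
\dot y=Dy-(A-1)D\sigma,\qquad \dot s=Ds,\qquad \dot A=\Lambda A\Big(1-\frac{A}{h(\sigma+y+s)}\Big),
\end{equation}
where
\[
h(S)=\Big(\int\psi\,\frac\sigma S\Big)^{-1}
\]
is a weighted harmonic mean of $S/\sigma$.

For $x\in\bar\Omega$ write $\ell_x(y)=y(x)/\sigma(x)$. If $\Lambda$ is large and $\psi$ is concentrated at a point $x_0$, one expects $A\approx1+\ell_{x_0}(y)$. This leads to the linear operator
\[
By=Dy-\ell_{x_0}(y)\,D\sigma\qquad\text{on }E.
\]
Its spectrum is described by the function
\[
F_\sigma(\lambda,\cdot)=\lambda(\lambda-D)^{-1}\sigma=\sigma+(\lambda-D)^{-1}D\sigma,
\]
which is rational in $\lambda$ and equals the mean of $\sigma$ at $\lambda=0$. The determinant formula for a perturbation of rank one gives
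\begin{equation}\label{det}
\det(\lambda-B)=\det(\lambda-D|_E)\,\frac{F_\sigma(\lambda,x_0)}{\sigma(x_0)}.
\end{equation}

\subsection{Profiles on the circle}

Let $\DD=d^2/d\zeta^2$ act on cosine polynomials. For $p=\sum_{j\ge0}\hat p_j\cos j\zeta$, put
\[
F_p(\lambda,\zeta)=\lambda(\lambda-\DD)^{-1}p=\hat p_0+\sum_{j\ge1}\frac{\lambda}{\lambda+j^2}\,\hat p_j\cos j\zeta.
\]
Once frequencies $\omega_1,\dots,\omega_m$ are fixed, we write
\[
y_p(\xi)=\re\sum_{j=1}^m\xi_j\big(p-F_p(i\omega_j,\cdot)\big),\qquad\xi\in\C^m.
\]

\begin{lemma}\label{circle}
For every $m$ there are rationally independent $\omega_1,\dots,\omega_m>0$ and a number $r_0>0$ with the following properties.
\begin{enumerate}
\item There is a positive cosine polynomial $p_0$ of degree at most $2m$ and mean one such that
\[
F_{p_0}(\lambda,0)=p_0(0)\,\frac{\prod_{j=1}^m(\lambda^2+\omega_j^2)}{\prod_{j=1}^{2m}(\lambda+j^2)},
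\]
and $p_0+y_{p_0}(\xi)>0$ for $|\xi|\le r_0$.
\item For every real-linear form $a:\C^m\to\R$ there is a positive cosine polynomial $p$ of degree at most $2m+1$ and mean one such that $y_p(\xi)(0)=p(0)a(\xi)$, and $p+y_p(\xi)>0$ whenever $|\xi|\le r_0$ and $a(\xi)>-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the normalization of the mean, the assertions are unchanged when a polynomial is multiplied by a positive constant. We may therefore ignore that normalization.

Cosine polynomials are the same as polynomials in $u=1-\cos\zeta\in[0,2]$, and
\begin{equation}\label{rec}
\DD u^k=k(2k-1)u^{k-1}-k^2u^k.
\end{equation}
If $p(0)=0$, then $F_{\DD p}(\lambda,0)=\lambda F_p(\lambda,0)$. Together with \eqref{rec} and $F_1=1$, this gives
\[
F_{u^k}(\lambda,0)=R_k(\lambda):=\prod_{j=1}^k\frac{j(2j-1)}{\lambda+j^2}.
\]
By \eqref{rec}, for $0\le j\le k$ the lowest term of $\DD^ju^k$ is a positive multiple of $u^{k-j}$. In particular $\DD^ju^k$ vanishes at $\zeta=0$ for $j<k$. Hence, for every polynomial $Q$,
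\begin{equation}\label{QR}
F_{Q(\DD)u^k}(\lambda,0)=Q(\lambda)R_k(\lambda)\qquad\text{if }\deg Q\le k.
\end{equation}

Choose $u_0\in(0,2)$ so that $\DD^ju^k>0$ for $0<u\le u_0$, $0\le j\le2m$ and $k\in\{2m,2m+1\}$. Put
\[
P(\lambda)=\prod_{j=1}^m\Big(1+\frac{\lambda^2}{\omega_j^2}\Big),\qquad p_0=P(\DD)u^{2m},\qquad p_*=P(\DD)u^{2m+1}.
\]
The polynomial $P$ has degree $2m$ and nonnegative coefficients. So $p_0$ and $p_*/u$ are polynomials in $u$ that are positive on $[0,u_0]$. As $\min_j\omega_j\to\infty$, both converge uniformly to $u^{2m}$. We fix rationally independent $\omega_j$ so large that both are also positive on $[u_0,2]$. The formula in part 1 follows from \eqref{QR}, the constant being determined by letting $\lambda\to\infty$. The inequality in part 1 holds for small $r_0$.

For part 2, write $a(\xi)=\re\sum\alpha_j\xi_j$. By interpolation at the points $\pm i\omega_j$, there is a real polynomial $Q$ of degree less than $2m$ with $Q(i\omega_j)R_{2m+1}(i\omega_j)=-\alpha_j$ for all $j$. For small $t>0$ let
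\[
p=(P+tQ)(\DD)u^{2m+1}+t.
\]
Then $p(0)=t$, and \eqref{QR} gives $F_p(i\omega_j,0)=t(1-\alpha_j)$. Thus $y_p(\xi)(0)=ta(\xi)$, and
\[
p+y_p(\xi)=t\big(1+a(\xi)\big)+u\left[\frac{p-t}{u}+\frac{y_p(\xi)-y_p(\xi)(0)}{u}\right].
\]
The bracket is a polynomial in $u$. As $t\to0$, it converges to $p_*/u+y_{p_*}(\xi)/u$, uniformly for $u\in[0,2]$ and bounded $\xi$. This limit does not depend on $a$, and it is positive for $|\xi|\le r_0$ if $r_0$ is small. So every sufficiently small $t$ has the required properties. Taking $\xi=0$ shows that $p$ itself is positive.
\end{proof}

From now on $\omega_j$, $r_0$ and $p_0$ are fixed. We define
\[
\kappa_j=\frac{2p_0(0)}{\partial_\lambda F_{p_0}(i\omega_j,0)}\ne0,\qquad a_0(\xi)=\re\sum_j\xi_j.
\]

\subsection{Profiles on the domain}

We now place rapidly oscillating copies of these polynomials in disjoint parts of $\Omega$. For a profile $\sigma$ we write, as on the circle,
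\[
y_\sigma(\xi)=\re\sum_j\xi_j\big(\sigma-F_\sigma(i\omega_j,\cdot)\big)\in E.
\]

\begin{lemma}\label{domain}
Let $0<r\le r_0$, and let $a_1,\dots,a_L$ be real-linear forms on $\C^m$ with $a_l(\xi)>-1$ for $|\xi|\le r$. For every large integer $k$, and with $d=k^{-2}$, there are a profile $\sigma$ and points $x_0,\dots,x_L\in\Omega$ such that:
\begin{description}
\item[P1] The numbers $\pm i\omega_j$ are simple eigenvalues of $B$, and all other eigenvalues have negative real parts. The map $y_\sigma$ is an isomorphism of $\C^m$ onto the center subspace, and $By_\sigma(\xi)=y_\sigma(B_0\xi)$.
\item[P2] $\sigma+y_\sigma(\xi)>0$ on $\bar\Omega$ for $|\xi|\le r$.
\item[P3] Let $y_\sigma(\tilde\kappa)$ be the center component of $-D\sigma$. As $k\to\infty$, we have $\tilde\kappa\to\kappa$ and $\ell_{x_l}\circ y_\sigma\to a_l$ for $l=0,\dots,L$.
\end{description}
\end{lemma}

\begin{proof}
For $l\ge1$, let $p_l$ be the polynomial that Lemma \ref{circle} associates with $a_l$. For $l=0,\dots,L$ write $p_l=1+\sum_{j=1}^{2m+1}p_{lj}\cos j\zeta$. Choose $\chi_0,\dots,\chi_L\in C_c^\infty(\Omega)$ with values in $[0,1]$ and disjoint supports, each equal to one on some ball. Denote the first coordinate of $x$ by $x^1$. For large $k$ there are points $x_l$ with $\chi_l(x_l)=1$ and $kx_l^1\in2\pi\mathbb Z$.

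The functions $v_{lj}=\chi_l\cos(jkx^1)$ satisfy $(D+j^2)v_{lj}=O(1/k)$ in the supremum norm, and
\[
\lambda(\lambda-D)^{-1}v_{lj}=\frac{\lambda}{\lambda+j^2}\,v_{lj}+\frac{1}{\lambda+j^2}\,\lambda(\lambda-D)^{-1}(D+j^2)v_{lj}.
\]
By {\bf H2}, there is a finite combination $\tilde v_{lj}$ of eigenfunctions within $1/k$ of $v_{lj}$. By {\bf H1},
\begin{equation}\label{quasi}
\lambda(\lambda-D)^{-1}\tilde v_{lj}=\frac{\lambda}{\lambda+j^2}\,v_{lj}+O(1/k)
\end{equation}
uniformly on $\Sigma\times\bar\Omega$. We set
\[
\sigma=1+\sum_{l,j}p_{lj}\tilde v_{lj}+\sum_{j=1}^{2m}t_j\tilde v_{0j},
\]
and choose $t\in\R^{2m}$ so that $F_\sigma(\lambda,x_0)=0$ at $\lambda=i\omega_1,\dots,i\omega_m$.

This is a linear system for $t$, and by \eqref{quasi} its right-hand side is $O(1/k)$. Its matrix converges to that of the map which sends $t$ to the values of $\sum_jt_j\lambda/(\lambda+j^2)$ at these $m$ points. That map is an isomorphism $\R^{2m}\to\C^m$, because a nonzero function $\sum_{j=1}^{2m}t_j/(\lambda+j^2)$ has at most $2m-1$ zeros. Hence there is a solution $t=O(1/k)$. Uniformly in $\lambda\in\Sigma$ and $x\in\bar\Omega$, we obtain
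\begin{equation}\label{conv}
\begin{aligned}
\sigma(x)&=1+\sum_l\chi_l(x)\big(p_l(kx^1)-1\big)+O(1/k),\\
F_\sigma(\lambda,x)&=1+\sum_l\chi_l(x)\big(F_{p_l}(\lambda,kx^1)-1\big)+O(1/k).
\end{aligned}
\end{equation}
Up to $O(1/k)$, each value of $\sigma+y_\sigma(\xi)$ is therefore a convex combination of $1$ and a value of some $p_l+y_{p_l}(\xi)$. These values have a positive lower bound for $|\xi|\le r$. This proves {\bf P2}, and in particular $\sigma$ is a profile. Evaluating \eqref{conv} at $x_l$ shows that $\ell_{x_l}\circ y_\sigma\to a_l$.

By \eqref{conv}, $F_\sigma(\cdot,x_0)$ converges to $F_{p_0}(\cdot,0)$ uniformly on $\Sigma\cup\{0\}$. On this set the limit is bounded away from zero, except in small discs around its simple zeros $\pm i\omega_j$. By Rouch\'e's theorem, for large $k$ the only zeros of $F_\sigma(\cdot,x_0)$ in this set are $\pm i\omega_j$, and they are simple. The statement on the spectrum in {\bf P1} now follows from \eqref{det}. The vector
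\[
y_j=\sigma-F_\sigma(i\omega_j,\cdot)=-(i\omega_j-D)^{-1}D\sigma
\]
satisfies $\ell_{x_0}(y_j)=1$, and hence $By_j=i\omega_jy_j$. This completes the proof of {\bf P1}.

The corresponding left eigenvector is the functional $y\mapsto\ell_{x_0}((i\omega_j-D)^{-1}y)$. Its value at $-D\sigma$ is $1$, and its value at $y_j$ is $\partial_\lambda F_\sigma(i\omega_j,x_0)/\sigma(x_0)$. Thus $\tilde\kappa_j=2\sigma(x_0)/\partial_\lambda F_\sigma(i\omega_j,x_0)$, which converges to $\kappa_j$ by Cauchy's formula.
\end{proof}

\subsection{The slow manifold}

Fix $r$, $d$, $\sigma$ and $x_0,\dots,x_L$ as in Lemma \ref{domain}, and abbreviate $\ell_l=\ell_{x_l}$. Fix also weights $q_1,\dots,q_L>0$, and define
\begin{equation}\label{Gamma}
\Gamma(y)=\sum_{l=1}^Lq_l\,\frac{(1+\ell_0(y))\,(\ell_l(y)-\ell_0(y))}{1+\ell_l(y)}.
\end{equation}

\begin{lemma}\label{reduce}
For every small $\mu>0$ there are $\psi$, $\Lambda$ and $\varepsilon^*>0$ such that the following holds for $0<\varepsilon<\varepsilon^*$. The coefficients \eqref{coef} are positive. An open subset of $X_N$ has smooth coordinates $(\xi,w)$, with $|\xi|<2r/3$ and $|w|<1$, in which \eqref{sis} agrees with a system that satisfies the hypotheses of Lemma \ref{manifold} with $\theta\le\theta_0$. For $|\xi|<2r/3$, the flow on its invariant graph is
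\begin{equation}\label{red}
\dot\xi=B_0\xi+\mu\,\Gamma(y_\sigma(\xi))\,\tilde\kappa+O(\mu^2),
\end{equation}
where the error is measured in $C^1$ and is uniform in $\varepsilon$.
\end{lemma}

\begin{proof}
Let $W_1$ be the stable subspace of $B$, and write $y=y_\sigma(\xi)+w_1$. By {\bf P2}, we can choose the norm of $W_1$ so that $\sigma+y$ has a positive lower bound on the compact set $\mathcal K=\{|\xi|\le r,\ |w_1|\le1\}$. In what follows, $O(\cdot)$ refers to $C^2$ norms on $\{|\xi|\le r,\ |w|<1\}$, with constants independent of $\mu$ and $\varepsilon$.

\smallskip\noindent\emph{Choice of $\psi$ and $\Lambda$.}
For small $\mu$, consider the probability measure
\[
\delta_{x_0}+\mu\sum_lq_l(\delta_{x_l}-\delta_{x_0}).
\]
With this measure in place of $\psi$, we would have
\[
\frac1{h(\sigma+y)}=\frac1{1+\ell_0(y)}+\mu\sum_lq_l\Big(\frac1{1+\ell_l(y)}-\frac1{1+\ell_0(y)}\Big),
\]
and hence
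\begin{equation}\label{hexp}
h(\sigma+y)=1+\ell_0(y)+\mu\Gamma(y)+O(\mu^2).
\end{equation}
Take $\psi=(1-\mu^2)\tilde\psi+\mu^2/|\Omega|$, where $\tilde\psi$ is a smooth probability density that approximates this measure weakly. Since $\mathcal K$ is a compact subset of a finite-dimensional space, \eqref{hexp} remains true if the approximation is close enough. Put $\Lambda=\mu^{-3}$. Then $\Lambda\psi\ge1/(\mu|\Omega|)$, so $b>V$ for small $\mu$.

We also note that, because $\psi$ has integral one, the derivatives of $h$ and $1/h$ of any fixed order are bounded near $\sigma+\mathcal K$ in $C(\bar\Omega)$, independently of $\mu$.

\smallskip\noindent\emph{Coordinates.}
Define $w_2\in\R$, $w_3\in E'$ and $w_4\in\phi^\perp$ by
\[
A=h(\sigma+y)+\mu^2w_2,\qquad s=\mu^3w_3,\qquad Y=\sqr\varepsilon\,w_4.
\]
If $\mu$ and then $\varepsilon$ are small, $S$ and $J$ have positive lower bounds on $\{|\xi|\le r,\ |w|<1\}$. For fixed $\mu$, the function $g$ is bounded in $C^2$ on this set as $\varepsilon\to0$. Therefore, written in the new variables, the equations \eqref{full} for $y$, $w_2$ and $w_3$ differ from those given by \eqref{slow} by terms that tend to zero in $C^2$. We take $\varepsilon^*$ so small that these terms are $O(\mu^2)$.

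By \eqref{hexp}, the equations for $y$ and $w_3$ are then
\begin{equation}\label{yeq}
\dot y=By-\mu\Gamma(y)D\sigma+O(\mu^2),\qquad \dot w_3=Dw_3+O(\mu^2).
\end{equation}
Next, $1/h(\sigma+y+s)=1/h(\sigma+y)+O(\mu^3)$, so that
\[
A\Big(1-\frac A{h(\sigma+y+s)}\Big)=-\mu^2w_2+O(\mu^3).
\]
By \eqref{yeq}, the time derivative of $h(\sigma+y)$ is $O(1)$. Since $\mu^{-2}=\Lambda\mu$, we obtain
\[
\dot w_2=-\Lambda w_2+\Lambda\,O(\mu).
\]
Finally, after decreasing $\varepsilon^*$ once more,
\[
\dot w_4=\varepsilon^{-1}(D+V)w_4+\varepsilon^{-1/2}\,\Pi_\phi g=\varepsilon^{-1}(D+V)w_4+\varepsilon^{-1}O(\mu).
\]

\smallskip\noindent\emph{Application of Lemma \ref{manifold}.}
Splitting the equation for $y$ into its center and stable parts, we arrive at \eqref{abs} with
\[
C_1=B|_{W_1},\qquad C_2=-\Lambda,\qquad C_3=D|_{E'},\qquad C_4=\varepsilon^{-1}(D+V)|_{\phi^\perp}.
\]
By {\bf P1} and {\bf H3}, the semigroup bounds hold with $(c_1,\dots,c_4)=(c,\Lambda,c,c/\varepsilon)$, where $M$ and $c$ do not depend on $\mu$ or $\varepsilon$. Multiply the remaining terms $f$ and $g_l$ by a fixed smooth function of $\xi$ that equals one for $|\xi|\le2r/3$ and is supported in $|\xi|<r$. The estimates above show that Lemma \ref{manifold} applies with $\theta=O(\mu)$.

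On the invariant graph, $w_1=H_1(\xi)$ is $O(\mu)$ in $C^1$. Substituting this into the center part of \eqref{yeq} gives \eqref{red}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $G_j=G_j(|\eta_1|^2,\dots,|\eta_m|^2)$, and consider the odd real polynomial
\[
\Psi_{\rm odd}(\eta)=\sum_{j=1}^m2\re(\eta_j/\kappa_j)\,G_j.
\]
Call a real-linear form $Z$ on $\C^m$ \emph{small} if $|Z|\le1/2$ on $3\B$. We consider the sums
\[
\Psi=\sum_{l=1}^Lk_l\,\frac{Z_l}{1+Z_l},\qquad k_l>0,\quad Z_l\text{ small}.
\]
The odd part of $\Psi$ is $\sum k_lZ_l/(1-Z_l^2)$. Although the coefficients are positive, these odd parts form a vector space, since $Z_l$ may be replaced by $-Z_l$. The closure of this space in $C^1(3\B)$ contains all $t$-derivatives of $tZ/(1-t^2Z^2)$ at $t=0$. Hence it contains all odd powers of linear forms, and by polarization all odd polynomials.

We may therefore choose $\Psi$, and then an even polynomial $\Psi_{\rm even}$, so that
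\begin{equation}\label{approx}
\|(\Psi-\Psi_{\rm odd}-\Psi_{\rm even})\,\kappa\|_{C^1(3\B)}<\delta/4.
\end{equation}

For small $\rho>0$ put
\[
r=3\rho,\qquad a_l=a_0+Z_l/\rho,\qquad q_l=\rho k_l.
\]
Then $r\le r_0$, and $a_l(\xi)>-1$ for $|\xi|\le r$, so Lemma \ref{domain} applies. By {\bf P3} and \eqref{Gamma}, as $k\to\infty$,
\[
\frac1\rho\,\Gamma(y_\sigma(\rho\eta))\,\tilde\kappa\ \longrightarrow\ \sum_lk_l\,\frac{(1+\rho a_0(\eta))\,Z_l(\eta)}{1+\rho a_0(\eta)+Z_l(\eta)}\,\kappa
\qquad\text{in }C^1(3\B).
\]
The right-hand side converges to $\Psi\kappa$ as $\rho\to0$. We fix first $\rho$ and then $k$ so that the left-hand side is within $\delta/4$ of $\Psi\kappa$.

Now apply Lemma \ref{reduce} and put $\xi=\rho\eta$. By \eqref{approx}, the flow on the graph is, for $|\eta|<2$,
\begin{equation}\label{pre-nf}
\dot\eta=B_0\eta+\mu\big(\mathcal G(\eta)+\tilde e(\eta)\big)+O(\mu^2),
\end{equation}
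where $\mathcal G=(\Psi_{\rm odd}+\Psi_{\rm even})\kappa$ and $\|\tilde e\|_{C^1}<\delta/2$.

It remains to average the polynomial field $\mathcal G$. A monomial $\eta^{\mathbf p}\bar\eta^{\mathbf q}$ in its $j$th component is resonant if $(\mathbf p-\mathbf q)\cdot\omega=\omega_j$. By rational independence, this means that the monomial is $\eta_j$ times a monomial in $|\eta_1|^2,\dots,|\eta_m|^2$. Such monomials have odd degree, so $\Psi_{\rm even}$ contributes none. The resonant part of $\kappa_j\Psi_{\rm odd}$ is exactly $\eta_jG_j$.

Let $\Theta$ be the polynomial map obtained from $\mathcal G$ by deleting the resonant monomials and dividing each of the others by $i((\mathbf p-\mathbf q)\cdot\omega-\omega_j)$. Then
\[
\Theta'(\eta)B_0\eta-B_0\Theta(\eta)=\mathcal G(\eta)-(\eta_jG_j)_{j=1}^m.
\]
For small $\mu$, the map $\eta\mapsto\eta+\mu\Theta(\eta)$ embeds $\B$ into $\{|\eta|<2\}$. It pulls \eqref{pre-nf} back to a field of the form \eqref{target}, with $\|e\|_{C^1(\B)}\le\delta/2+O(\mu)$. We fix $\mu<\delta$ so that this bound is less than $\delta$, and take $\varepsilon^*$ from Lemma \ref{reduce}.

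The resulting parametrization $\Phi$ of a part of the graph satisfies {\bf R1}. To check {\bf R2}, consider a solution of the cut-off system that starts close to the image of an asymptotically stable compact set. By part 2 of Lemma \ref{manifold}, it stays close to a solution on the graph that also starts close to this image, and it approaches that solution exponentially. So it remains near the image and converges to it. In particular, it never leaves the region where the cut-off equals one, and it is a solution of \eqref{sis}.

The rescalings described in Section \ref{form} give the result for arbitrary $N$ and all $d_S,d_I$ with $d_S/d_I=\varepsilon<\varepsilon^*$. \qed

\section{Applications}\label{appl}

\subsection{Periodic and chaotic solutions}

\begin{proof}[Proof of Theorem \ref{cons}]
For parts 1 and 2, take $m=1$ and a polynomial $G$ with $G(0)\ne0$ such that $rG(r^2)$ has $k$ zeros in $(0,1)$ at which its derivative is negative. Either sign of $G(0)$ can be arranged. Choose disjoint closed intervals in $(0,1)$ around these zeros, on which the derivative is negative.

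In polar coordinates $\eta=re^{i\vartheta}$, on the corresponding annuli, \eqref{target} reads
\[
\frac{dr}{d\vartheta}=\frac\mu{\omega_1}\big(rG(r^2)+O(\delta)\big),
\]
with the error measured in $C^1$. For small $\delta$, the return map sends each interval into itself and is a contraction there. This gives $k$ asymptotically stable periodic orbits, and {\bf R2} transfers them to $X_N$.

The equilibria of \eqref{target} solve $\eta=(i\mu/\omega_1)(\eta G+e)$. By the contraction principle there is one at distance $O(\mu\delta)$ from the origin. The Jacobian there has a pair of nonreal eigenvalues, with real part $\mu(G(0)+O(\delta))$. The image of this point is a positive steady state of \eqref{sis}, so it is the endemic equilibrium. If $G(0)<0$, it is asymptotically stable by {\bf R2}. If $G(0)>0$, then the tangent plane of $\Phi(\B)$ is invariant under the linearized semiflow and is expanded by it, so the equilibrium is linearly unstable.

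For part 3, take $m=3$. Choose a diffeomorphism of a disc that is smoothly isotopic to the identity, through maps equal to the identity near the boundary, and that has a Smale horseshoe in a square $Q=[-1,1]^2$. Thus $Q$ contains two disjoint closed vertical strips $Q_0$ and $Q_1$ with the following property: each strip is mapped into $\R\times(-1,1)$, with one of its vertical sides going to the left of $Q$ and the other to the right of $Q$.

Suspend this diffeomorphism to a vector field on a solid torus embedded in $\{r\in(0,\infty)^3\mid|r|<1\}$. Approximate the suspension uniformly by a field $r_jG_j(r_1^2,r_2^2,r_3^2)$, and apply Theorem \ref{main} with a small $\delta$. In the coordinates $(|\eta_j|,\arg\eta_j)$, the flow \eqref{target} then has a continuous injective return map $\mathcal P$ defined on $Q\times\mathbb T^3$. The component of $\mathcal P$ in the disc is uniformly close to the given diffeomorphism, so it has the same property with respect to $Q_0\times\mathbb T^3$ and $Q_1\times\mathbb T^3$.

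We conclude with the usual crossing argument \cite{KY}. Every path that crosses $Q\times\mathbb T^3$ from left to right contains, for $j=0$ and for $j=1$, a subpath in $Q_j\times\mathbb T^3$ whose image under $\mathcal P$ again crosses $Q\times\mathbb T^3$. Hence every finite sequence of symbols is the itinerary of some point. By compactness, so is every two-sided infinite sequence. The points whose full orbit lies in $(Q_0\cup Q_1)\times\mathbb T^3$ form a compact set, on which the itinerary is a continuous semiconjugacy onto the shift. The trajectories through this set are carried into $X_N$ by {\bf R1}.
\end{proof}

\subsection{Two explicit examples}

Linear instability alone does not require the constructions of Section \ref{details} beyond its first subsection.

\begin{pro}\label{crit}
Suppose that $\sigma$ is a profile and that $F_\sigma(\cdot,x_0)$ has a zero with positive real part for some $x_0\in\bar\Omega$. If $\psi$ is sufficiently concentrated at $x_0$, then for all large $\Lambda$, and for $\varepsilon$ small depending on $\Lambda$, the endemic equilibrium for the coefficients \eqref{coef} is linearly unstable.
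\end{pro}

\begin{proof}
The slow system \eqref{slow} has the equilibrium $(y,s,A)=(0,0,1)$. The eigenvalues of its linearization in $\re\lambda\ge0$ are the roots of
\[
\frac\lambda\Lambda+\int\psi\,\frac{F_\sigma(\lambda,\cdot)}{\sigma}=0.
\]
Zero is not a root. By Rouch\'e's theorem, there is a root $\lambda_0$ with $\re\lambda_0>0$ if $\psi$ is concentrated and $\Lambda$ is large. For large $\Lambda$ we also have $b>V$.

In the steady state equations of \eqref{full}, apply $D^{-1}$ to the equation for $s$ and $\varepsilon(D+V)^{-1}$ to the equation for $Y$. The resulting system is smooth at $\varepsilon=0$. There it has the solution $(y,s,A,Y)=(0,0,1,0)$, with a block triangular and invertible derivative. By the implicit function theorem, the endemic equilibrium is $O(\varepsilon)$-close to this solution.

Now consider the eigenvalue problem at the endemic equilibrium, for $\lambda$ in a small disc around $\lambda_0$. The operators $\varepsilon\lambda-D-V$ on $\phi^\perp$ and $\lambda-D$ on $E'$ have uniformly bounded inverses. So the $Y$- and $s$-components of an eigenvector are $O(\varepsilon)$ linear functions of its $(y,A)$-components, and they depend analytically on $\lambda$. What remains is a finite system. Its determinant is analytic in $\lambda$, and it converges as $\varepsilon\to0$ to the characteristic polynomial of the $(y,A)$-part of the slow linearization. Hence it has a zero near $\lambda_0$.
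\end{proof}

For the first example, take $\Omega=(0,\pi)$, $d=1$, $x_0=0$ and
\[
\sigma(x)=(5\cos x-4)^2+\tfrac12=29-40\cos x+\tfrac{25}2\cos2x.
\]
Then
\[
F_\sigma(\lambda,0)=\frac{3\lambda^2-5\lambda+232}{2(\lambda+1)(\lambda+4)},
\]
and both zeros have real part $5/6$.

The second example concerns the patch model of \cite{ABLNpatch}, in which $\Delta$ is replaced by the Laplacian of a finite connected graph and integrals are replaced by sums. Section \ref{form} and Proposition \ref{crit} apply to it without change, and every positive vector is a profile. Take four patches in a row with unit migration rates, let $x_0$ be the first patch, and let $d=1$ and $\sigma=(1,1,1,100)$. Then
\[
F_\sigma(\lambda,x_0)=1+\frac{99}{\lambda^3+6\lambda^2+10\lambda+4}=\frac{\lambda^3+6\lambda^2+10\lambda+103}{\lambda^3+6\lambda^2+10\lambda+4}.
\]
Since $6\cdot10<103$, the numerator has two zeros with positive real part, by the Routh--Hurwitz criterion. So the endemic equilibrium of the patch model can also be unstable.

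This example shows the mechanism clearly. A large flux of susceptibles passes from the fourth patch to the third, where it is consumed by infection. A small rise in the number of infected therefore causes a large relative drop in the susceptibles of the third patch. The growth rate of the infected is sensitive mainly to the first patch, which the drop reaches only after a diffusive delay. The loop is thus negative, strong and delayed.

\section{Conclusions}\label{concl}

The endemic equilibrium of the diffusive SIS model is unique, but it need not determine the long-term behavior. A separation of time scales reduces the model to a heat equation with one nonlocal negative feedback, and a slow manifold with asymptotic phase transfers the dynamics of that equation to the full system. Spatial heterogeneity and unequal mobility therefore suffice to produce recurrent and even chaotic epidemics, on any domain, without seasonal forcing, latency or immunity.

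Our examples have $d_S\ll d_I$, which is the regime of restricted movement of susceptibles studied in \cite{ABLN}, and their reproduction numbers are close to one. We have not determined the largest ratio $d_S/d_I$ below one for which instability can occur, nor whether it can occur when $d_S>d_I$.

\end{document}
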